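\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\epsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\osc}{\operatorname{osc}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title[Stability under large fractional noise]{Stability of differential equations driven by large fractional noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Young differential equations, fractional Brownian motion, Lyapunov exponents, global stability, stabilization by noise}

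\begin{document}

\begin{abstract}
We study the stability of differential equations in $\RR^d$ with linear multiplicative noise whose intensity $\sigma$ tends to infinity. The driving signal is a multidimensional fractional Brownian motion with Hurst parameter $H\in[1/2,1)$, and the coefficients need not commute. For every irreducible linear system, the top Lyapunov exponent is asymptotic to $c\sigma^{1/H}$, or is asymptotic to $c\sigma^{1/H}(\log\sigma)^{1-1/H}$, or is smaller by a power of $\sigma$. The noise matrices alone decide which case occurs. In the third case we find the exact asymptotics for nilpotent and for skew--symmetric noise. For nonlinear drifts we determine the order of the damping needed for global exponential stability, in particular for every scalar or commuting noise.
\end{abstract}

\maketitle

\section{Introduction}

We consider the equation
\begin{equation}\label{eq0}
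du(t)=F(u(t))\,dt+\sigma\sum_{i=1}^m C_iu(t)\,dB^i(t),\qquad u(0)\in\RR^d,
\end{equation}
where $F(0)=0$, the $C_i$ are matrices and $B$ is a fractional Brownian motion with Hurst parameter $H\in[1/2,1)$. The integral is a Young integral for $H>1/2$ and a Stratonovich integral for $H=1/2$. We ask when the trivial solution is stable if $\sigma$ is large.

For $H>1/2$ the stability theory was started by Garrido-Atienza, Neuenkirch and Schmalfu{\ss} \cite{GNS}. They prove local stability when the derivative of the diffusion coefficient vanishes at zero. They also observe that for $d=1$ equation \eqref{eq0} is globally stable under a condition that does not involve $\sigma$, and they leave the multidimensional problem open. The criteria found since then require the noise to be small compared with the dissipation, see \cite{DGNS,DHC,DuHo,DHC2}, or assume that the top Lyapunov exponent of the linearization is negative, see \cite{GR}. Instability under large multiplicative noise was shown in \cite{SZ} for a particular system with two modes. Large additive noise is studied in \cite{BG}.

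For Brownian motion the question is classical. Arnold, Crauel and Wihstutz \cite{ACW} showed that strong rotational noise can stabilize a linear system. Large noise expansions were obtained in \cite{PaW,AEW}, and fractional powers for nilpotent systems were discovered in \cite{PiW}. A logarithmic law holds for $2\times2$ matrices close to diagonal ones, in the balanced case of the model of Derrida and Hilhorst \cite{DH}, see \cite{CGG,CGGH,DSS}. These works use the Markov property, and they concern dimension two or systems with a special structure. We do not know of a general result in higher dimension, even for $H=1/2$.

Let $F(u)=Au$ and let $\lambda(\sigma)$ be the top Lyapunov exponent of \eqref{eq0}. It suffices to treat systems without a common invariant subspace. We divide all tuples $(C_1,\dots,C_m)$ into three algebraic types and prove in Theorem \ref{t1} that, according to the type,
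\[
\lambda(\sigma)\sim c\,\sigma^{1/H},\qquad
\lambda(\sigma)\sim c\,\frac{\sigma^{1/H}}{(\log\sigma)^{1/H-1}},\qquad\text{or}\qquad
\lambda(\sigma)=O(\sigma^{1/H-\delta}),
\]
with $c,\delta>0$. The third type contains nilpotent noise, for which $\lambda(\sigma)\sim c\,\sigma^{\kappa/(1+H\kappa)}$ with an explicit rational $\kappa>0$. It also contains skew--symmetric noise, for which $\lambda(\sigma)$ converges to the spectral abscissa of an averaged drift. For the other members of the third type we only prove the displayed bound. Theorem \ref{t2} treats $F(u)=-au+\hat F(u)$ with $\|\hat F(u)\|\le\|u\|$ and gives the order of the least damping $a$ that guarantees global stability. For scalar or commuting noise it covers every case, and so answers the $d$--dimensional form of the example in \cite{GNS}.

The main tool is a replacement inequality. On a unit time interval the solution operator may be replaced by any element of a certain convex set of matrices, chosen with knowledge of the whole path, at a bounded expected cost in the logarithm of the norm. The cost stays bounded when the system degenerates, and no Markov property is needed. Joining matrix products by short connecting pieces is an established idea, see \cite{Feng} for irreducible sets of matrices and \cite{AFGQ} for independent perturbations. Deriving small value estimates in high dimension from one complex variable is in the spirit of \cite{NSV}. Lemmas \ref{pos} and \ref{cont} are counterparts, for our equations, of the theorems of Furstenberg \cite{Fur} and of Avila, Eskin and Viana \cite{AEV} on independent matrices.

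The article is organized as follows. Section \ref{s2} contains three motivating examples and Section \ref{s3} the preliminaries. The replacement inequality is proved in Section \ref{s4} and applied to positivity and continuity of the exponent in Section \ref{s5}. Section \ref{s6} treats noise for which the equation without drift has exponent zero. The stability theorems are established in Section \ref{s7}.

\section{Three examples with scalar noise}\label{s2}

This section only serves as motivation. Let $d=2$, $m=1$ and $F(u)=Au$. The Doss--Sussmann transformation $v=e^{-\sigma CB}u$ gives
\[
v'(t)=e^{-\sigma CB(t)}Ae^{\sigma CB(t)}v(t).
\]
If $C$ commutes with $A$, the noise disappears. Otherwise consider
\[
C=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
C=\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad
C=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
In the first case the new coefficient is bounded, so that $|\lambda(\sigma)|\le\|A\|$. In the second case it is a polynomial in $\sigma B$. For the oscillator $y''=\sigma y\dot B$, self-similarity gives $\lambda(\sigma)=\sigma^{1/(1+H)}\lambda(1)$. In the third case the off--diagonal entries of $A$ are multiplied by $e^{\pm2\sigma B}$. They become effective when $\sigma B$ has moved by about $\log\sigma$, which takes a time $(\log\sigma/\sigma)^{1/H}$. If the solution gains a power of $\sigma$ in each such period, its growth rate is of order $\sigma^{1/H}(\log\sigma)^{1-1/H}$. The difficulty is to exclude cancellations between successive periods, which are not independent.

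\section{Preliminaries}\label{s3}

Let $B$ be two--sided with independent standard components. A general covariance can be absorbed into the $C_i$. The Wiener shift $\theta_tB=B(\cdot+t)-B(t)$ is ergodic. Fix $\beta<H$, with $\beta>1/2$ if $H>1/2$ and $\beta>1/3$ if $H=1/2$, and put $q=1/\beta$. For a path $X$ on $[0,1]$ let $N(X)$ be one plus its $\beta$--H\"older seminorm. For $H=1/2$ we take instead the homogeneous H\"older norm of its Stratonovich rough path. The variables $N_j=N(\theta_jB)$ have Gaussian tails. The letter $K$ denotes constants that may depend on the given matrices, but not on time, on the path or on the parameters $\sigma,\eps,\eta$.

A \emph{system} is a tuple $(A,C)=(A,C_1,\dots,C_m)$ in the algebra $M_d$ of complex $d\times d$ matrices. It is \emph{irreducible} if these matrices have no nontrivial common invariant subspace in $\CC^d$. Let $\Phi_{s,t}$ be the solution operator from time $s$ to time $t$ of
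\[
du=Au\,dt+\sum_iC_iu\,dB^i,
\]
let $\Psi_{s,t}$ be the one for $A=0$, and write $\Phi_t=\Phi_{0,t}$, $\Psi_t=\Psi_{0,t}$. We use the following standard facts, see \cite{FV}. The solution is continuous in the driver and entire in the coefficients. There is $c_0>0$ such that, for $[s,t]\subset[j,j+1]$,
\begin{equation}\label{short}
\|\Phi_{s,t}^{\pm1}\|\le2\qquad\text{if}\quad\|A\|(t-s)+\max_i\|C_i\|N_j(t-s)^\beta\le c_0 .
\end{equation}
By subdivision, uniformly for coefficients in a bounded set,
\begin{equation}\label{unit}
\log\|\Phi_{s,t}^{\pm1}\|\le KN_j^q,\qquad[s,t]\subset[j,j+1].
\end{equation}

Put $a_n=\EE\log\|\Phi_n\|$. By Kingman's theorem,
\[
\lambda(A,C):=\lim_{t\to\infty}\frac1t\log\|\Phi_t\|=\lim_n\frac{a_n}n=\inf_n\frac{a_n}n\qquad\text{almost surely}.
\]
Hence $\lambda$ is upper semicontinuous. It is unchanged by conjugation and by adding scalars to the $C_i$, and Liouville's formula gives $\lambda\ge\operatorname{Re}\tr A/d$. Self-similarity gives
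\begin{equation}\label{scale}
\lambda(\tau A,\tau^HC)=\tau\lambda(A,C),\qquad\text{so}\qquad\lambda(A,\sigma C)=\sigma^{1/H}\lambda(\sigma^{-1/H}A,C).
\end{equation}
The exponent of a block triangular system is the maximum of the exponents of its diagonal blocks. Indeed, one inequality is obvious, and the other follows from semicontinuity, because conjugation makes the off--diagonal blocks arbitrarily small. So $\lambda$ is the maximum over the irreducible composition factors of $(A,C)$.

Now consider the composition factors of $\CC^d$ under $C_1,\dots,C_m$ alone. Such a factor is \emph{conformal with weight} $\mu\in\RR^m$ if all $C_i-\mu_iI$ act on it as skew--Hermitian operators for some inner product. A factor is conformal if and only if the exponentials of the real multiples of the traceless parts of the $C_i$ generate a bounded group on it. Exactly one of the following holds:
\begin{itemize}
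\item[(T1)] some factor is not conformal,
\item[(T2)] all factors are conformal, and at least two weights are different,
\item[(T3)] all factors are conformal, with the same weight.
\end{itemize}
Under (T2) or (T3) we use a basis in which $C_i$ is block upper triangular and each diagonal block is $\mu_iI$ plus a skew--Hermitian matrix, $\mu$ being its weight. For $m=1$, (T1) is impossible, and (T2) means that $C_1$ has eigenvalues with different real parts.

Smooth paths $h$ with $h(0)=0$ and $\dot h$ of compact support belong to the Cameron--Martin space of $B$, whose inner product is
\[
\langle h,k\rangle=c_H\int\widehat{\dot h}(\xi)\cdot\overline{\widehat{\dot k}(\xi)}\,|\xi|^{2H-1}d\xi .
\]
Let $\cS$ be the set of those with $\operatorname{supp}\dot h\subset(0,1)$. Let $\cE(h)$ be the density defined by $\EE f(B+h)=\EE[f(B)\cE(h)]$. We have $\EE[\cE(h)\cE(k)]=e^{\langle h,k\rangle}$, and one integration by parts shows that $\langle h,k(\cdot-t)\rangle=O(1/|t|)$. Therefore, for a fixed finite linear combination $Z$ of such densities and a fixed $\delta>0$,
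\begin{equation}\label{erg}
\Big\|\frac1n\sum_{j=0}^{n-1}Z\circ\theta_{j\delta}-\EE Z\Big\|_{L^2}=O(n^{-1/4}).
\end{equation}

We end this section with an algebraic lemma.

\begin{lemma}\label{alg}
Let $\cA_0$ be the algebra generated by $I$ and the matrices $\ad_A^lC_i$, $l\ge0$. Suppose that $(A,C)$ is irreducible, or that it is a direct sum of irreducible systems and $A$ is nilpotent. Then $A\in\cA_0$. Consequently $\cA_0$ is the product of the full matrix algebras of the non-isomorphic summands.
\end{lemma}
\begin{proof}
Conjugation by $e^{tA}$ preserves $\cA_0$ and hence its radical. The radical therefore maps each irreducible summand onto a proper subspace invariant under $A$ and $C$, that is, to zero. So $\cA_0$ is semisimple and its derivation $\ad_A$ is inner: $A=A_1+Z$, where $A_1\in\cA_0$ and $Z$ commutes with $\cA_0$. Then $Z$ commutes with $A$ and $C$ and preserves the summands, so it is scalar on each of them. If there is one summand, we are done. If $A$ is nilpotent, it is the nilpotent part in the Jordan decomposition $A_1=A-Z$, and thus a polynomial in $A_1$. The last claim is the density theorem.
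\end{proof}

\section{A replacement inequality for degenerating systems}\label{s4}

A \emph{family} is a system $(A^z,C^z)$ that depends polynomially on $z\in\CC$ and is irreducible for $z\ne0$. We evaluate it at small $z=\eta>0$ and write $L=\log(1/\eta)$.

Suppose that $(A^0,C^0)$ is block upper triangular. Replace $z$ by $z^d$ and conjugate by the matrix equal to $z^{-j}$ on the $j$th block. This gives a family whose value at zero is the block diagonal part of $(A^0,C^0)$. We call this operation \emph{splitting}. It preserves the exponents, up to the change of parameter.

Let $\cO$ be the ring of germs of holomorphic functions at zero. Let $\cA\subset M_d(\cO)$ be the $\cO$--algebra generated by $I$ and the $\ad_{A^z}^lC^z_i$. Its values at zero form the algebra $\cA_0$ of $(A^0,C^0)$. By Lemma \ref{alg} and Cramer's rule, $\cA\supset z^kM_d(\cO)$ for some $k$. So $\cA$ has an $\cO$--basis $e_1,\dots,e_D$, where $D=d^2$. Choose a small $r_0$ such that the $e_j$ are holomorphic for $|z|\le r_0$ and linearly independent for $0<|z|\le r_0$. For a matrix $g=\sum c_je_j(\eta)$ put $|g|_\eta=\max|c_j|$. Then
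\[
K^{-1}\|g\|\le|g|_\eta\le K\eta^{-k}\|g\|,\qquad|gg'|_\eta\le K|g|_\eta|g'|_\eta .
\]
If $g\in\cA$ extends holomorphically to $|z|\le\rho$, with $\eta\le\rho\le r_0$, then so do its coordinates. The maximum principle yields
\begin{equation}\label{max}
|g(\eta)|_\eta\le K\rho^{-k}\sup_{|z|=\rho}\|g(z)\| .
\end{equation}
Finally we set
\[
\cB=\{e^{A^\eta}g:\ |g|_\eta\le1\},\qquad\tilde\Phi_{s,t}=e^{-tA^z}\Phi^z_{s,t}e^{sA^z}.
\]

\begin{lemma}\label{span}
Conjugation by $e^{tA^z}$ preserves $\cA$, and $\tilde\Phi_{s,t}\in\cA$ for every driver. There are $h_1,\dots,h_D\in\cS$ such that the $\tilde\Phi_{0,1}(h_l)$ form a basis of $\cA$.
\end{lemma}
\begin{proof}
Since $z\cA\supset z^{k+1}M_d(\cO)$, we may work modulo $z^{k+1}M_d(\cO)$, that is, in finite dimension. The image of $\cA$ is invariant under $\ad_A$, so it contains $C_i(t)=e^{-tA}C_ie^{tA}$. The first two claims follow from $d\tilde\Phi=\sum_iC_i(t)\tilde\Phi\,dB^i$.

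Let $E$ be the complex span of the $\tilde\Phi_{0,1}(h)$, $h\in\cS$. Concentrating $\dot h$ near times $0<t_1<\dots<t_n<1$ shows that
\[
e^{s_nC_{i_n}(t_n)}\cdots e^{s_1C_{i_1}(t_1)}\in E .
\]
Differentiation in the $s_j$ gives $C_{i_n}(t_n)\cdots C_{i_1}(t_1)\in E$, and by analyticity this holds for all $t_j$. Differentiating in the $t_j$ at zero, we find that $E$ contains all monomials in the generators of $\cA$. Hence $E$ maps onto $\cA/z\cA$. Any $D$ elements that give a basis of this quotient form a basis of $\cA$.
\end{proof}

\begin{lemma}[Replacement inequality]\label{repl}
In the product $\Phi^\eta_n=\Phi^\eta_{n-1,n}\cdots\Phi^\eta_{0,1}$ select $J$ factors deterministically. Let $\Sigma$ be the supremum of the norms of the products obtained by replacing these factors by arbitrary elements of $\cB$. Then, for all small $\eta$,
\[
\EE\big|\log\Sigma-\log\|\Phi_n^\eta\|\big|\le KJ,
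\]
where $K$ depends only on the family.
\end{lemma}
\begin{proof}
Let $\cG$ be generated by the increments of $B$ within $(-\infty,0]$ and within $[1,\infty)$. Let $p$ be a nonzero $\cG$--measurable seminorm on $M_d$ and $p^*=\sup_\cB p$. It suffices to show that
\begin{equation}\label{one}
\EE\big|\log p^*-\log p(\Phi_1^\eta)\big|\le K .
\end{equation}
Indeed, we can replace the factors one at a time. At each step, the supremum over the factors already replaced is a seminorm of the next factor, and this seminorm depends only on the increments outside the corresponding interval.

Write $\tilde\Phi_{0,1}=\sum_j\phi_j(z,B)e_j(z)$. By \eqref{unit} and the maximum principle, $|\phi_j|\le\exp(KN_0^q)$ for $|z|\le r_0$. Hence $p(\Phi_1^\eta)\le\exp(KN_0^q)p^*$, which is one half of \eqref{one}.

For the other half, let $X=(B^{(1)},\dots,B^{(D)})$ consist of copies of $B|_{[0,1]}$ that are conditionally independent given $\cG$. Thus $B^{(l)}=\EE[B|\cG]+\xi^{(l)}$ with independent copies $\xi^{(l)}$ of $B-\EE[B|\cG]$, and $X$ is a centered Gaussian process. For $H=1/2$ it is a Brownian motion. Put
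\[
\Delta(z,X)=\det\big(\phi_j(z,B^{(l)})\big)_{j,l},\qquad Z_\eta=\log^-|\Delta(\eta,X)|,
\]
where $\log^-=\max(-\log,0)$. We claim that, for $r=2D$,
\begin{equation}\label{mom}
\EE Z_\eta^r\le K\qquad\text{for all small }\eta .
\end{equation}

A shift by $h\in\cS$ leaves the increments generating $\cG$ unchanged, so $h$ lies in the Cameron--Martin space of $\xi^{(l)}$. Thus the tuple $(h_1,\dots,h_D)$ of Lemma \ref{span} lies in the support of $X$, see \cite{Bog}, and \cite{FV} for $H=1/2$. By continuity, $\PP(Z_0<\infty)>0$.

Let $X'$ be an independent copy of $X$ and $X_\vartheta=X\cos\vartheta+X'\sin\vartheta$. For real $\vartheta$ this process has the law of $X$. An equation driven by $X_\vartheta$ is an equation driven by $(X,X')$ with coefficients entire in $\vartheta$. So $f(\vartheta)=\Delta(\eta,X_\vartheta)$ is entire, and $|f|\le e^M$ on $|\vartheta|\le20$, where $M=KN(X,X')^q\ge1$. Cartan's lower bound for holomorphic functions \cite[Lecture 11]{Lev} implies
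\begin{equation}\label{cartan}
\frac2\pi\int_0^{\pi/2}\big(\log^-|f(\vartheta)|\big)^rd\vartheta\le K_r\big(M+\log^-|f(\vartheta_0)|\big)^r,\qquad\vartheta_0\in\{0,\pi/2\},
\end{equation}
with $K_r\ge1$ depending only on $r$. Let $Z_\eta'$ be defined from $X'$. If $Z_0$ or $Z_0'$ is finite, then for $\eta=0$ the function $f$ is nonzero almost everywhere. Hence $\PP(Z_0=\infty)\le\PP(Z_0=\infty)^2$, and so $Z_0<\infty$ almost surely. By continuity in $z$, there is $t_0$ with $\PP(Z_\eta>t_0)\le(2^{r+1}K_r)^{-1}$ for all small $\eta$. Truncating at level $n$ in \eqref{cartan} and taking expectations, we obtain
\begin{align*}
\EE(Z_\eta\wedge n)^r&\le K_r\,\EE\big(M+Z_\eta\wedge Z'_\eta\wedge n\big)^r\\
&\le2^rK_r\big(\EE M^r+t_0^r+\PP(Z'_\eta>t_0)\,\EE(Z_\eta\wedge n)^r\big).
\end{align*}
We absorb the last term and let $n\to\infty$. This proves \eqref{mom}.

By Cramer's rule,
\[
p^*\le e^W\max_lp\big(\Phi_1^\eta(B^{(l)})\big),\qquad W=KN(X)^q+Z_\eta .
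\]
Put $Y=\log p^*-\log p(\Phi_1^\eta)$. Conditional independence and Jensen's inequality give
\[
\PP(Y>t)^D\le\EE\big[\PP(Y>t\,|\,\cG)^D\big]\le\PP(W>t)\le Kt^{-2D}.
\]
So $\EE Y^+\le K$, and \eqref{one} follows.
\end{proof}

The set $\cB$ contains all matrices of norm at most $\eta^k/K$. Using those of rank one, we get $\sup_{g\in\cB}\|XgY\|\ge K^{-1}\eta^k\|X\|\|Y\|$ for all matrices $X,Y$. Lemma \ref{repl} with $J=1$ then gives $a_{n+n'+1}\ge a_n+a_{n'}-KL$. By iteration,
\begin{equation}\label{add}
\frac{a_n-KL}{n+1}\le\lambda(A^\eta,C^\eta)\le\frac{a_n}n,\qquad n\ge1 .
\end{equation}
A single irreducible system is a constant family, so for it $KL$ can be replaced by $K$.

\section{Positivity and continuity of the Lyapunov exponent}\label{s5}

\begin{lemma}\label{pos}
Let $(A,C)$ be irreducible, with all matrices traceless. If the $e^{tC_i}$, $t\in\RR$, generate an unbounded group, then $\lambda(A,C)>0$.
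\end{lemma}
\begin{proof}
Since $\det\Phi=1$, we have $\|\Phi\|\ge1$ and $\|\Phi^{-1}\|\le\|\Phi\|^{d-1}$. Suppose that $\lambda=0$. By \eqref{add} and \eqref{unit}, $\sup_t\EE\log\|\Phi_t\|<\infty$. Hence there is $R$ such that
\[
\PP\big(\|\Phi_{s,t}\|\vee\|\Phi_{s,t}^{-1}\|>R\big)\le1/10\qquad\text{for all }s\le t .
\]
Every element of the group has the form $\Psi_1(h)$ with $h\in\cS$, so we can choose $h$ with $\|\Psi_1(h)\|>R^3$. Put $h_\delta=h(\cdot/\delta)$. The matrix $\Phi_\delta(B+h_\delta)$ has the law of the solution at time one with drift $\delta A$ and driver $\delta^HB+h$, and this solution tends to $\Psi_1(h)$ as $\delta\to0$. Fix $\delta$ such that $\|\Phi_\delta(B+h_\delta)\|>R^3$ with probability at least $9/10$.

In the product $\Phi_{n\delta}=\Phi_{(j+1)\delta,n\delta}\Phi_{j\delta,(j+1)\delta}\Phi_{0,j\delta}$, a shift by $h_\delta(\cdot-j\delta)$ changes only the middle factor. Therefore
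\[
\EE\big[\mathbf 1_{\{\|\Phi_{n\delta}\|\le R\}}\,\cE(h_\delta)\circ\theta_{j\delta}\big]\le3/10,\qquad0\le j<n .
\]
By \eqref{erg}, the average of the left side over $j$ is at least $9/10-O(n^{-1/4})$. This is a contradiction.
\end{proof}

\begin{lemma}\label{cont}
For a family with $A^0$ nilpotent, $\lambda(A^\eta,C^\eta)\to\lambda(A^0,C^0)$ as $\eta\to0$.
\end{lemma}
\begin{proof}
Only the lower bound needs a proof. After splitting, $(A^0,C^0)$ is a direct sum of irreducible systems. Let $W$ be a summand with the largest exponent $\lambda_0$. We identify the sum of the summands isomorphic to $W$ with $W^r$, and let $P$ be the projection onto it along the other summands. We may take $P$ orthogonal.

For $g\in\operatorname{End}W$ with $\|g\|\le1$, let $\hat g$ act as $g$ on each copy of $W$ and as zero elsewhere. By Lemma \ref{alg}, $\hat g\in\cA_0=e^{A^0}\cA_0$. So there is $\tilde g\in K\cB$ with $\|\tilde g-\hat g\|\le K\eta$.

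Fix $n$. Divide time into periods of length $n+1$, and replace the first unit factor of each period. Let $X^z$ be the solution operator over the remaining $n$ units of a period. By \eqref{unit} and Cauchy's estimate,
\[
\|(X^\eta)^{\pm1}\|\le e^Y,\qquad\|(X^0)^{\pm1}\|\le e^Y,\qquad\|X^\eta-X^0\|\le\eta e^Y,
\]
where $Y=K\sum N_j^q$, the sum being over that period. Consider the cone $\mathcal C=\{v:\|v\|\le2\|Pv\|\}$ and let $v\in\mathcal C$.

Suppose that $Y\le L/4$. One of the $r$ components of $Pv$ has norm at least $\|v\|/K$, so we can choose $g$ with
\[
\|X^0\hat gv\|\ge K^{-1}\|X^0|_W\|\,\|v\|\ge K^{-1}\eta^{1/4}\|v\|.
\]
Moreover $X^0\hat gv\in W^r$ and $\|X^\eta\tilde gv-X^0\hat gv\|\le K\eta^{3/4}\|v\|$. For small $\eta$ it follows that $X^\eta\tilde gv$ lies in $\mathcal C$ and has norm at least $K^{-1}\|X^0|_W\|\,\|v\|$.

Suppose that $Y>L/4$. A suitable element of $\cB$ of rank one, followed by $X^\eta$, sends $v$ to a vector in $W^r$ of norm at least $K^{-1}\eta^ke^{-Y}\|v\|$.

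In both cases some element of $\cB$ keeps the vector in $\mathcal C$ and increases the logarithm of its norm by at least $\log\|X^0|_W\|-K-KY\mathbf 1_{\{Y>L/4\}}$. Applying Lemma \ref{repl} to a growing number of periods, we get
\[
(n+1)\lambda(A^\eta,C^\eta)\ge n\lambda_0-K-K\,\EE\big[Y\mathbf 1_{\{Y>L/4\}}\big],
\]
with $K$ independent of $n$. Let $\eta\to0$ and then $n\to\infty$.
\end{proof}

\section{Noise with conformal factors}\label{s6}

We first derive upper bounds that also apply to nonlinear drifts. For a measurable matrix function $A(\cdot)$ we interpret $du=A(t)u\,dt+\sum_iC_iu\,dB^i$ as
\[
u(t)=\Psi_{s,t}u(s)+\int_s^t\Psi_{r,t}A(r)u(r)\,dr .
\]
Let $\Gamma^\eps_{s,t}$ be the supremum of the norms of its solution operators over all $A(\cdot)$ with $\|A(t)\|\le\eps\le1$. It is submultiplicative, and Gronwall's lemma gives
\begin{equation}\label{gron}
\Gamma^\eps_{s,t}\le Me^{\eps M(t-s)},\qquad M=\sup_{s\le s'\le t'\le t}\|\Psi_{s',t'}\| .
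\end{equation}
Together with \eqref{short} this yields $\log\Gamma^\eps_{s,t}\le KN_j^q$ for $[s,t]\subset[j,j+1]$. Hence, almost surely,
\[
\Lambda(\eps):=\lim_{t\to\infty}\frac1t\log\Gamma^\eps_{0,t}=\inf_n\frac1n\EE\log\Gamma^\eps_{0,n}\le K .
\]

\begin{lemma}\label{up}
Assume (T2) or (T3), and let $L=\log(1/\eps)$. For each $S>0$, the variables $L^{-1}\log^+\Gamma^\eps_{0,T}$, with integers $2\le T\le SL^{1/H}$, are bounded in $L^2$ as $\eps\to0$. In particular $\Lambda(\eps)\le KL^{1-1/H}$. Under (T3) there is $\delta>0$ with $\Lambda(\eps)\le K\eps^\delta$.
\end{lemma}
\begin{proof}
The event $\{\max_{j<T}N_j>T\}$ has probability at most $Ke^{-T^2/K}$. Its contribution to $\EE(\log^+\Gamma^\eps_{0,T})^2$ is therefore bounded, and we work on its complement.

There, each $[s,t]\subset[0,T]$ is a union of at most $KT^{1+q}$ intervals on which \eqref{short} applies. Write each of the corresponding factors of $\Psi_{s,t}$ as a block diagonal matrix plus a strictly block triangular one, and expand the product. A nonzero term contains fewer than $d$ factors of the second kind. Consecutive diagonal factors multiply to blocks of the form $e^{\mu\cdot(B(t')-B(s'))}$ times a unitary matrix. Thus
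\begin{equation}\label{poly}
\|\Psi_{s,t}\|\le T^{K_1}\exp\big(K_1\osc_{[s,t]}B\big).
\end{equation}
The process $x(r)=L^{-1}B(rL^{1/H})$ is a fractional Brownian motion. Divide $[0,S]$ into $n$ equal intervals on which $K_1\osc x\le1/3$, with $n$ bounded by a polynomial in the H\"older seminorm of $x$. On the corresponding intervals for $B$ we have $M\le\eps^{-1/2}$ for small $\eps$, so that $\Gamma^\eps\le e^L$ by \eqref{gron}. Hence $\log\Gamma^\eps_{0,T}\le nL$, which proves the first claim. Taking $T=\lfloor L^{1/H}\rfloor$ gives the second.

Under (T3) we may subtract the common weight, which does not change $\Lambda$. Then \eqref{poly} holds without the exponential. For $T=\lfloor\eps^{-1/(K_1+1)}\rfloor$, inequality \eqref{gron} gives $\Lambda(\eps)\le KT^{-1}\log T$.
\end{proof}

The next lemma shows that under (T2) the logarithmic order is exact.

\begin{lemma}\label{log}
Let $(A,C)$ be irreducible and assume (T2). Then $(\log(1/\eps))^{1/H-1}\lambda(\eps A,C)$ converges to a limit in $(0,\infty)$ as $\eps\to0$.
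\end{lemma}
\begin{proof}
We split the family $(zA,C)$, so that $\eps=\eta^d$, and write again $L=\log(1/\eta)$. Now $A^0=0$ and $C^0$ is block diagonal. By Lemma \ref{alg}, the orthogonal projection $P_\mu$ onto the blocks of weight $\mu$ is a central element of $\cA_0$. Choose an element of $\cA$ whose value at zero is $\sum_\mu j_\mu P_\mu$, with distinct numbers $j_\mu$, and let $\Pi_\mu(z)$ be its Riesz projections. These are complementary idempotents with $\Pi_\mu(0)=P_\mu$. They belong to $\cA$ by the Cayley--Hamilton theorem, as does the inverse of any element of $\cA$ that is invertible at zero.

For weights $\mu_0,\dots,\mu_n$ with $\mu_l\ne\mu_{l-1}$, let $v=v(\mu_0,\dots,\mu_n)$ be the least order of vanishing at zero of
\begin{equation}\label{chain}
\Pi_{\mu_n}g_n\Pi_{\mu_{n-1}}\cdots\Pi_{\mu_1}g_1\Pi_{\mu_0},\qquad g_l\in\cA .
\end{equation}
Then $n\le v<\infty$, and $v=0$ for $n=0$. By multilinearity, the norm of \eqref{chain} at $z=\eta$ is at most $K_n\eta^v\prod_l|g_l|_\eta$.

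Fix $S>0$. Put $T=\lfloor SL^{1/H}\rfloor$ and $x(r)=L^{-1}B(rL^{1/H})$. For $b>0$ define
\begin{equation}\label{trop}
G_b=\sup\Big\{\sum_{l=0}^n\mu_l\cdot\big(x(r_{l+1})-x(r_l)\big)-b\,v(\mu_0,\dots,\mu_n)\Big\},
\end{equation}
the supremum being over all $n$, all such weights and all $0=r_0\le\dots\le r_{n+1}=S$. (In this proof the $r_l$ denote times.) The sum is at most $KS^\beta(n+1)^{1-\beta}$ times the H\"older seminorm of $x$. So $G_b\in L^2$, and $\EE G_b$ is convex, hence continuous, in $b$. The law of $G_b$ does not depend on $\eta$. We claim that
\begin{equation}\label{claim}
L^{-1}a_T\to\EE G_1\qquad\text{as }\eta\to0 .
\end{equation}
Note that $L^{-1}\log\|\Phi_T^\eta\|$ is bounded in $L^2$. For the positive part this follows from Lemma \ref{up}, since splitting changes norms by a factor of at most $\eta^{-d}$. For the negative part it follows from Liouville's formula.

\emph{Step 1: estimates on a grid.} Fix a small $\delta>0$ and an integer $J$, and let $t_j=\lfloor jT/J\rfloor$. Let $\Omega'$ be the event that $\max_{j<T}N_j\le\sqrt L$ and that $\osc x\le\delta$ on all subintervals of $[0,S]$ of length $2S/J$. Then $\lim_{J\to\infty}\limsup_{\eta\to0}\PP(\Omega\setminus\Omega')=0$. In Steps 1--3 we work on $\Omega'$, the constants $K$ do not depend on $S,\delta,J$, and $o(\cdot)$ refers to $\eta\to0$, uniformly on $\Omega'$.

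Put $M=\exp(\delta L\max|\mu|)$ and $\rho=M^{-3}e^{-\delta L}$, so that $\rho\ge\eta$. Let $[s,t]\subset[t_j,t_{j+1}]$ and $|z|\le\rho$. By \eqref{short} and Cauchy's estimate, $[s,t]$ is a union of at most $L^K$ intervals on which $\|\Phi^z-\Phi^0\|\le K\rho$. Products of consecutive factors $\Phi^0$ have norm at most $M$. Expanding, we get
\[
\|\Phi^z_{s,t}-\Phi^0_{s,t}\|\le M\big((1+K\rho M)^{L^K}-1\big)=o(M^{-1}).
\]
Also $e^{\pm tA^z}=I+O(T\rho)$ for $0\le t\le T$, and $\Pi_\mu=P_\mu+O(\rho)$. Hence $\|\tilde\Phi_{s,t}\|\le2M$, and
\[
Y^\mu_{s,t}=e^{-\mu\cdot(B(t)-B(s))}\Pi_\mu\tilde\Phi_{s,t}\Pi_\mu+I-\Pi_\mu
\]
is within $o(1)$ of a unitary matrix. It belongs to $\cA$ and commutes with $\Pi_\mu$. If $Y$ is a product of at most $J$ such matrices, then $\|Y^{\pm1}\|\le2$ on $|z|\le\rho$. By \eqref{max},
\begin{equation}\label{cell}
|\tilde\Phi_{s,t}|_\eta\le e^{K\delta L},\qquad|Y|_\eta\le e^{K\delta L}.
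\end{equation}

\emph{Step 2: upper bound.} Insert $I=\sum_\mu\Pi_\mu$ into $\tilde\Phi_{0,T}$ at $t_0,\dots,t_J$ and expand. The number of terms does not depend on $\eta$. Consider a term in which the weight changes $n$ times and runs through $\mu_0,\dots,\mu_n$. A maximal run of cells with constant weight $\mu_l$ contributes $Y_l\Pi_{\mu_l}$ times the exponential of the increment of $\mu_l\cdot B$, where $Y_l$ is a product as in Step 1. So the term equals $e^\Xi Y_n$ times a product \eqref{chain} with $g_l=\tilde\Phi_{t_j,t_{j+1}}Y_{l-1}$, where $[t_j,t_{j+1}]$ is the cell of the $l$th change. Here $\Xi/L$ is within $K(n+1)\delta$ of one of the sums in \eqref{trop}. Using \eqref{cell} and $n\le v$, we obtain
\[
L^{-1}\log\|\Phi^\eta_T\|\le G_{1-K\delta}+K\delta+o(1).
\]

\emph{Step 3: lower bound.} Let $\Sigma$ be the supremum in Lemma \ref{repl} when the factors over $[t_j,t_j+1]$, $j<J$, are replaced. If we substitute $e^{(t_j+1)A}b_je^{-t_jA}$ with $b_j\in\cA$, the product becomes
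\begin{equation}\label{prod}
e^{TA}\,\tilde\Phi_{t_{J-1}+1,t_J}b_{J-1}\cdots\tilde\Phi_{t_0+1,t_1}b_0 .
\end{equation}
Suppose that $b_j$ is holomorphic and bounded by $K'$ on $|z|\le\rho'$, where $\eta\le\rho'\le1/T$. By Lemma \ref{span} and \eqref{max}, the substituted matrix then lies in $KK'(\rho')^{-k}\cB$.

Fix $n_0$. For each sequence of weights with $n\le n_0$, fix $g_1,\dots,g_n$ attaining $v$. Given such weights and times $r_l$, round $r_0L^{1/H},\dots,r_nL^{1/H}$ down to points $t_j$ with $j<J$. This divides the cells into runs with weights $\mu_l$. Let $Y_l$ be the time--ordered product of the $Y^{\mu_l}_{t_j+1,t_{j+1}}$ along the $l$th run. At the interior grid points of this run take $b_j=\Pi_{\mu_l}$, with $\rho'=1/T$. At its first point take
\[
b_j=Y_l^{-1}\Pi_{\mu_l}g_l\Pi_{\mu_{l-1}},\qquad\text{or}\quad b_0=Y_0^{-1}\Pi_{\mu_0}\ \text{ if }l=0,
\]
with $\rho'=\rho$. An empty run has $Y_l=I$, and factors assigned to the same point are multiplied.

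After multiplication on the left by the bounded matrix $\Pi_{\mu_n}e^{-TA}$, the product \eqref{prod} equals $e^\Xi$ times \eqref{chain}. Now $\Xi/L$ is within $K(n+1)\delta+o(1)$ of the chosen sum in \eqref{trop}, because the omitted increments of $B$ total at most $J\sqrt L$. Normalizing the substituted matrices to lie in $\cB$ costs a factor $\exp(K(n+1)\delta L+o(L))$. If $G^{n_0}$ denotes $G_1$ restricted to $n\le n_0$, we conclude that
\[
L^{-1}\log\Sigma\ge G^{n_0}-K(n_0+1)\delta-o(1).
\]

\emph{Step 4: conclusion.} By Lemma \ref{repl}, $L^{-1}(\log\Sigma-\log\|\Phi_T^\eta\|)\to0$ in $L^1$. Take expectations in Steps 2 and 3, using the $L^2$ bounds outside $\Omega'$. Then let $\eta\to0$, $J\to\infty$, $\delta\to0$ and $n_0\to\infty$, in this order. This proves \eqref{claim}.

Write $\psi(S)=\EE G_1$. By \eqref{add} and \eqref{claim}, all limit points of $L^{1/H-1}\lambda(A^\eta,C^\eta)$ lie in $[(\psi(S)-K)/S,\ \psi(S)/S]$, with $K$ independent of $S$. Letting $S\to\infty$, we see that the limit exists and equals $\lim\psi(S)/S$. Finally, as there are two different weights,
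\[
\psi(S)\ge\EE\max_\mu\mu\cdot x(S)=c'S^H\qquad\text{with }c'>0 .
\]
Thus $\psi(S)>K$ for large $S$, and the limit is positive.
\end{proof}

If the $C_i$ are skew--Hermitian, let $\bar A$ be the Hilbert--Schmidt orthogonal projection of $A$ onto the matrices that commute with all $C_i$. Let $\alpha(\bar A)$ be the largest real part of an eigenvalue of $\bar A$.

\begin{lemma}\label{av}
Let $(A,C)$ be irreducible with skew--Hermitian $C_i$. Then $\eps^{-1}\lambda(\eps A,C)\to\alpha(\bar A)$ as $\eps\to0$.
\end{lemma}
\begin{proof}
Let $E$ be the orthogonal complement of the commutant of the $C_i$. The operators $R_i=\ad_{C_i}|_E$ are skew--Hermitian and have no common kernel. Conjugation by $\Psi_{s,t}$ on $E$ is the unitary solution operator $\pi_{s,t}$ of the system $(0,R)$. We first show that, for some $c\in(0,1)$,
\begin{equation}\label{mix}
\|\EE\pi_{0,t}\|\le Kt^{-c}.
\end{equation}
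Since $\sum_iR_i^2$ is invertible, we can write $I=\sum_wc_ww$, a finite sum over words in the $R_i$ of lengths $1\le|w|\le\ell_0$. Let $U$ be the solution operator of $(0,\tau R)$, where $\tau=(t/n)^H\le1$. By self-similarity, $\EE\pi_{0,t}=\EE U_{0,n}$. We have
\[
U_{j,j+1}=I+\tau\sum_iR_i\big(B^i(j+1)-B^i(j)\big)+O(\tau^2N_j^2).
\]
This follows from \eqref{short} and Cauchy's estimate if $\tau N_j$ is small, and from unitarity otherwise.

Choose $h^i\in\cS$ with $h^i(1)$ equal to the $i$th unit vector. For $w=R_{i_\ell}\cdots R_{i_1}$ put
\[
Z_w=\sum_{\mathcal I\subset\{1,\dots,\ell\}}(-1)^{\ell-|\mathcal I|}\,\cE\Big(\sum_{l\in\mathcal I}h^{i_l}(\cdot-l+1)\Big),\qquad\text{so that}\quad\EE Z_w=0 .
\]
Inside an expectation, multiplication by $Z_w\circ\theta_j$ replaces $\ell$ consecutive factors of $U_{0,n}$ by the differences between their shifted and unshifted versions. These differences are $\tau R_{i_l}+O(\tau^2)$ in every $L^p$. Hence, for $0\le j\le n-\ell_0$,
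\[
\EE[U_{0,n}\,Z_w\circ\theta_j]=\tau^\ell\,\EE[U_{j,n}\,w\,U_{0,j}]+O(\tau^{\ell+1}).
\]
Multiply by $c_w\tau^{-|w|}$, sum over $w$ and average over $j$. By \eqref{erg},
\[
\|\EE U_{0,n}\|\le K\tau+K\tau^{-\ell_0}n^{-1/4}.
\]
The choice $n=\lceil t^{1+1/(8\ell_0)}\rceil$ gives \eqref{mix}.

Now consider the family $(zA,C)$ at $z=\eps$. Put $L=\log(1/\eps)$, $n=\lceil L^2/\eps\rceil$ and $t_*=\eps n$. The matrix $V(t)=\Psi_{t/\eps}^{-1}\Phi_{t/\eps}$ solves
\[
V'=(\bar A+Q')V,\qquad Q(t)=\int_0^t\pi_{0,r/\eps}^{-1}(A-\bar A)\,dr .
\]
By unitarity, stationarity and \eqref{mix}, $\EE\|Q(t)\|^2\le K\eps^ct^{2-c}$. Since $Q'$ is bounded, a union bound over a grid of mesh $1/L$ shows that $\sup_{t\le t_*}\|Q(t)\|\to0$ in probability. When this supremum is small, $\tilde V=(I+Q)^{-1}V$ solves
\[
\tilde V'=(I+Q)^{-1}\big(\bar A+(\bar A+Q')Q\big)\tilde V=\big(\bar A+O(\|Q\|)\big)\tilde V .
\]

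Let $\alpha=\alpha(\bar A)$. Decompose $v=v_++v_-$ along the generalized eigenspaces of $\bar A$ with real part equal to $\alpha$ and less than $\alpha$. For small $\delta>0$ choose an inner product making this decomposition orthogonal, such that $\operatorname{Re}\langle\bar Av,v\rangle/\|v\|^2$ is within $\delta$ of $\alpha$ on the first subspace and below $\alpha-2\delta$ on the second. Under sufficiently small time--dependent perturbations of $\bar A$, the cone $\|v_-\|\le\|v_+\|$ is invariant. In it $\|v_+\|$ grows at rate at least $\alpha-2\delta$, and no solution grows faster than at rate $\alpha+2\delta$.

Hence $t_*^{-1}\log\|\Phi_n\|\to\alpha$ in probability. These variables are bounded by $\|A\|$, so $a_n=(\alpha+o(1))\eps n$. Since $L=o(\eps n)$, the lemma follows from \eqref{add}.
\end{proof}

\section{Stability for large noise}\label{s7}

We can now describe the linear equation. Write $\lambda(\sigma)=\lambda(A,\sigma C)$. If $\lambda(\sigma)<0$, then almost surely all solutions decay exponentially. If $\lambda(\sigma)>0$, then almost surely some solutions grow exponentially.

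\begin{theorem}\label{t1}
Let $H\in[1/2,1)$ and let $(A,C)$ be irreducible. As $\sigma\to\infty$ the following holds, with constants $c,\delta>0$ depending on $A$, $C$ and $H$.
\begin{itemize}
\item[(i)] Under (T1), $\lambda(\sigma)\sim c\,\sigma^{1/H}$, with $c=\lambda(0,C)$.
\item[(ii)] Under (T2), $\lambda(\sigma)\sim c\,\sigma^{1/H}(\log\sigma)^{1-1/H}$.
\item[(iii)] Under (T3), $\operatorname{Re}\tr A/d\le\lambda(\sigma)\le K\sigma^{1/H-\delta}$.
\end{itemize}
In case (iii) we have moreover:
\begin{itemize}
\item[(a)] Let $C_i=c_iI+E_i$, where the $E_i$ are strictly triangular in a common basis and not all zero. For a word $w$ in $A,E_1,\dots,E_m$, let $|w|_A$ be the number of letters $A$ and $|w|_E$ the number of other letters. Then
\[
\lambda(\sigma)\sim c\,\sigma^{\kappa/(1+H\kappa)},\qquad
\kappa=\max\Big\{\frac{|w|_E}{|w|_A}:\ 1\le|w|\le d^2,\ \tr w\ne0\Big\}>0 .
\]
\item[(b)] Let $C_i=c_iI+U_i$, where the $U_i$ are skew--Hermitian for some inner product. Then $\lambda(\sigma)\to\alpha(\bar A)$.
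\end{itemize}
For an arbitrary system, $\lambda(\sigma)$ is the maximum of the exponents of its irreducible composition factors.
\end{theorem}
\begin{proof}
We use \eqref{scale} with $\eps=\sigma^{-1/H}$. Under (T1), Lemma \ref{pos} applies to the traceless parts of the $C_i$ on a non-conformal factor, so $\lambda(0,C)>0$. Then (i) is Lemma \ref{cont} for the family $(zA,C)$. Statements (ii), (iii) and (b) follow from Lemmas \ref{log}, \ref{up} and \ref{av}.

For (a) we may assume that $c_i=0$. A nonempty word without the letter $A$ has trace zero. By the theorem of Procesi and Razmyslov \cite{Pro,Raz}, the trace of any word is a polynomial in the traces of words of length at most $d^2$, and this polynomial is homogeneous in each letter. Hence $|w|_E\le\kappa|w|_A$ for every word with $\tr w\ne0$. By Burnside's theorem the words span $M_d$. So $\tr(E_iw)\ne0$ for some $i$ and $w$, and $\kappa>0$.

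Write $\kappa=k_1/k_2$ with positive integers, and set $\deg w=k_2|w|_E-k_1|w|_A$. Choose words $w_1,\dots,w_D$ spanning $M_d$. If $w\ne0$, then $\tr(ww_j)\ne0$ for some $j$, so that $\deg w\le-\deg w_j$. Thus the degrees of nonzero words are bounded above. Let $V_n$ be the sum of the ranges of all words of degree at least $n$, including the empty word. Then $V_n=\CC^d$ for $n\le0$, $V_n=0$ for large $n$, and
\[
AV_n\subset V_{n-k_1},\qquad E_iV_n\subset V_{n+k_2}.
\]
Choose complements $V_n=V_n'\oplus V_{n+1}$, and let $Q_z$ be multiplication by $z^n$ on $V_n'$. Then
\[
A^z=z^{k_1}Q_zAQ_z^{-1},\qquad E_i^z=z^{-k_2}Q_zE_iQ_z^{-1}
\]
is a family. The matrix $A^0$ maps $V_n'$ to $V'_{n-k_1}$ and $E_i^0$ maps it to $V'_{n+k_2}$, so all these matrices are nilpotent.

A word attaining $\kappa$ has degree zero. Its trace is therefore independent of $z$, and is nonzero at $z=0$. So some $E_i^0$ is nonzero on some composition factor of $(A^0,E^0)$. Being nilpotent, it generates an unbounded group there. Lemma \ref{pos} gives $c:=\lambda(A^0,E^0)>0$. For $\sigma=\eta^{-k_2-Hk_1}$, relation \eqref{scale} and Lemma \ref{cont} yield
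\[
\lambda(\sigma)=\eta^{-k_1}\lambda(A^\eta,E^\eta)\sim c\,\eta^{-k_1}=c\,\sigma^{\kappa/(1+H\kappa)}.\qedhere
\]
\end{proof}

We return to the nonlinear equation \eqref{eq0}, with real $C_i$ and $F(x)=-ax+\hat F(x)$. We assume:
\begin{itemize}
\item[(A1)] $\hat F:\RR^d\to\RR^d$ is continuously differentiable with bounded derivative, and $\|\hat F(x)\|\le\|x\|$.
\end{itemize}
Any other bound on $\|\hat F(x)\|/\|x\|$ is reduced to this one by rescaling time. Let $a^*(\sigma)$ be the infimum of all $a$ such that, for every $\hat F$ satisfying (A1), almost surely all solutions of \eqref{eq0} tend to zero exponentially. For $d=1$ we have $a^*(\sigma)=1$, see \cite{GNS}. We write $f\asymp g$ if $f/g$ lies between two positive constants for large $\sigma$.

\begin{theorem}\label{t2}
Let $H\in[1/2,1)$. Under (T1), (T2) and (T3) we have, respectively,
\[
a^*(\sigma)\asymp\sigma^{1/H},\qquad a^*(\sigma)\asymp\sigma^{1/H}(\log\sigma)^{1-1/H},\qquad a^*(\sigma)=O(\sigma^{1/H-\delta}).
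\]
Suppose that $C_i=c_iI+U_i+E_i$ with real terms, where the $U_i$ are skew--symmetric for some inner product, the $E_i$ are strictly triangular in a common basis, and $U_iE_j=E_jU_i$ for all $i,j$. Let $\nu\ge0$ be the greatest length of a nonzero product of the $E_i$. Then
\[
a^*(\sigma)\asymp\sigma^{\nu/(1+H\nu)} .
\]
Commuting matrices $C_i$ either satisfy (T2) or have such a decomposition.
\end{theorem}
\begin{proof}
If $u$ solves \eqref{eq0}, then $e^{at}u(t)$ solves a linear equation with a measurable drift matrix of norm at most one. By self-similarity, $a^*(\sigma)\le\sigma^{1/H}\Lambda(\sigma^{-1/H})$. The first three upper bounds follow from $\Lambda\le K$ and Lemma \ref{up}. On the other hand, the choice $\hat F(x)=Ax$ gives $a^*(\sigma)\ge\lambda(A,\sigma C)$ for every real $A$ with $\|A\|\le1$. In particular $a^*(\sigma)\ge1$.

Under (T1) take $A=0$, for which $\lambda(0,\sigma C)=\sigma^{1/H}\lambda(0,C)>0$. Under (T2) some $C_i$ is not scalar. Each off--diagonal entry of $gC_ig^{-1}$ is then a nonzero rational function of $g\in GL_d(\RR)$, so in some real basis all these entries are nonzero. Take $A$ small and diagonal in this basis, with distinct entries. Then $(A,C)$ is irreducible, and Theorem \ref{t1}(ii) gives the lower bound.

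Now let $C_i=c_iI+U_i+E_i$. We may assume that $c_i=0$. Let $V_n$ be the sum of the ranges of the products of at least $n$ of the $E_i$. Let $Q_z$ be multiplication by $z^n$ on the orthogonal complement of $V_{n+1}$ in $V_n$. Then $Q_z$ commutes with the $U_i$. For $0<z\le1$ the matrices $z^{-1}Q_zE_iQ_z^{-1}$ are bounded, and $\|Q_z\|\|Q_z^{-1}\|\le z^{-\nu}$.

Put $\sigma=z^{-1-H\nu}$, take $z^\nu$ as the unit of time, and conjugate by $Q_z$. The drift matrix is now bounded by $K$, and the noise matrices are $z^{-1}U_i+z^{-1}Q_zE_iQ_z^{-1}$. By the commutation assumption, the solution operator without drift is an orthogonal matrix times the solution operator for the bounded second terms. By \eqref{short} and \eqref{gron}, the growth rate in the new time is at most $K$. Hence $a^*(\sigma)\le Kz^{-\nu}=K\sigma^{\nu/(1+H\nu)}$.

The matching lower bound is clear for $\nu=0$. For $\nu\ge1$ let $w$ be a nonzero product of length $\nu$, and let $A$ be a small positive multiple of its adjoint. Then $A$ commutes with the $U_i$, so $\lambda(A,\sigma C)=\lambda(A,\sigma E)$. Since $\tr(Aw)\ne0$, some composition factor of $(A,E)$ falls under Theorem \ref{t1}(a) with $\kappa\ge\nu$. This gives the lower bound.

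Finally, the composition factors of commuting matrices are one--dimensional, hence conformal. If (T2) fails, the eigenvalues of each $C_i$ have a common real part $c_i$, and the Jordan decompositions of the $C_i-c_iI$ provide $U_i$ and $E_i$.
\end{proof}

\begin{remark}
Cases (i), (ii), (a) and (b) of Theorem \ref{t1} cover every composition factor of $(A,C)$, whatever $A$ is, in two situations: when $\CC^d$ is a direct sum of subspaces irreducible under the $C_i$, and when the $C_i$ are simultaneously triangular with real diagonal. This includes symmetric and skew--symmetric noise, all real systems with $d=2$, and all real systems with $d=3$ and $m=1$. Such a system is stable for all large $\sigma$ if every factor is of the form (b) with $\alpha(\bar A)<0$. It is unstable for all large $\sigma$ if some factor is not of the form (b) or has $\alpha(\bar A)>0$. Within these classes, therefore, large noise can stabilize only by rotation. If skew--symmetric $C_i$ act irreducibly on $\CC^d$, then $\lambda(\sigma)\to\tr A/d$, which is the conclusion of \cite{ACW} for fractional noise.
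\end{remark}

\begin{remark}
Let $m=1$ and $C=\operatorname{diag}(\mu_1,\dots,\mu_d)$ with $\mu_1>\dots>\mu_d$, and let all off--diagonal entries of $A$ be nonzero. Then no splitting is needed in Lemma \ref{log}. Taking $g_l=[zA,C]$ shows that $v=n$ for sequences alternating between $\mu_1$ and $\mu_d$, and these sequences are optimal in \eqref{trop}. The constant in Theorem \ref{t1}(ii) is therefore independent of $A$:
\[
c=H^{1/H-1}\Big(\frac{\mu_1-\mu_d}2\Big)^{1/H}\lim_{S\to\infty}\frac1S\,\EE\sup\Big\{\sum_{l=0}^n|B(r_{l+1})-B(r_l)|-n\Big\},
\]
where the supremum is over all partitions $0=r_0\le\dots\le r_{n+1}=S$.
\end{remark}

\begin{remark}
Two questions remain open. We have not found the exact order of $\lambda(\sigma)$ for noise of type (T3) that falls under neither (a) nor (b). We have also not found the exact order of $a^*(\sigma)$ for noncommuting noise of type (T3) without the decomposition of Theorem \ref{t2}.
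\end{remark}

\end{document}
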